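\documentclass[12pt]{article}
\parskip=\medskipamount
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Moebius Schr\"odinger by rank one perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf (1).} Fix a real number $\lambda\neq 0$. With $\mu$ the Moebius function and $(\Delta\psi)_n=\psi_{n+1}+\psi_{n-1}$, put
$$
H=\Delta+\lambda\mu \quad\text{on } \mathbb Z_+=\{1,2,\dots\}.\eqno{(1.0)}
$$
This note gives a short, self-contained proof of a theorem of Bourgain \cite{B1}.

\begin{theorem}\label{T1}
For Lebesgue almost every $E\in\mathbb R$, each non-zero sequence $(\psi_n)_{n\geq0}$ with $\psi_0=0$ and $H\psi=E\psi$ on $\mathbb Z_+$ has
$$
\limsup_{n\to\infty}\frac{\log^+|\psi_n|}{n}>0.\eqno{(1.1)}
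$$
\end{theorem}

The proof in \cite{B1} passes to invariant measures on the orbit closure of $\mu$. It obtains positive Lyapunov exponents there from Remling's theorem \cite{R1} and Kotani theory \cite{K1}, \cite{Si}, and returns to $\mu$ through Green's function estimates and a technical lemma from \cite{B2}. Kr\"uger \cite{Kr} gives another reduction of general Jacobi operators to ergodic ones, after which positivity still has to come from Kotani theory.

We use none of these results, and no ergodic theory or potential theory. The idea is as follows. The number $\psi_{N+1}/\psi_1$ is an $N\times N$ determinant. Whatever the potential, the logarithm of its modulus, integrated over a fixed set of energies, is at least $-O(\log N)$. If (1.1) failed on that set, $\lambda\mu$ would minimize the integral up to $o(N)$. But changing the potential at one isolated squarefree integer lowers the integral by a fixed amount, and such integers have positive density.

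The proof occupies (2) and (3). In (4) the same argument is used to recover the more general theorem of \cite{B1}. The key statement, Proposition \ref{P1}, is a deterministic form of Kotani's theorem that a vanishing Lyapunov exponent forces reflectionless potentials (see the survey \cite{D}, and \cite{Kr} for the non-ergodic setting). The fact that the diagonal Green's function governs the variation of the Lyapunov exponent goes back to Johnson and Moser \cite{JM}. What we have not found in the literature is the proof by minimization.

\bigskip

\noindent
{\bf (2).} Let $V=(V_n)_{n\geq1}$ be a bounded real sequence. Call $\omega\in\mathbb R^{\mathbb Z}$ {\it frequent} if, for every $k\geq 1$, the set
$$
S_k=\{n>k:\ V_{n+j}=\omega_j \text{ for } |j|\leq k\}\eqno{(2.1)}
$$
has positive upper density. Write $e_n$ for the sequence equal to $1$ at $n$ and to $0$ elsewhere. The arithmetic we need is a weak case of Mirsky's theorem on patterns of squarefree numbers \cite{M}.

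\begin{lemma}\label{L1}
If $V=\lambda\mu$, then at least one of $\lambda e_0$, $-\lambda e_0$ is frequent.
\end{lemma}

\begin{proof}
Fix $k$, choose distinct primes $p_j>k$ for $0<|j|\leq k$, and let $q=\prod p_j^2$. The conditions $p_j^2\mid n+j$ define a residue class mod $q$. If $n>k$ lies in this class, then $\mu(n+j)=0$ for $0<|j|\leq k$, and no $p_j$ divides $n$. Since $\sum_p p^{-2}<\frac23$, the number of squarefree $n\leq N$ in the class is at least
$$
\frac Nq-1-\sum_{p\leq\sqrt N,\ p\nmid q}\Big(\frac N{qp^2}+1\Big)\geq\frac N{3q}-1-\sqrt N .
$$
So $S_k$ has positive upper density for one of the two signs. One sign works for infinitely many $k$, hence for all $k$, because $S_{k+1}\subset S_k$.
\end{proof}

A {\it Herglotz function} is an analytic map of the upper half plane $\mathbb C_+$ into itself. The next lemma is known (cf.\ \cite{R2}, Theorem 2.1).

\begin{lemma}\label{L2}
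A Herglotz function $f$ has finite, non-zero boundary values $f(E)=f(E+i0)$ for a.e.\ $E$. If Herglotz functions $f_k$ converge to $f$ locally uniformly on $\mathbb C_+$, then for every bounded measurable $A\subset\mathbb R$
$$
\int_A\log|f_k(E)|\,dE\to\int_A\log|f(E)|\,dE .
$$
\end{lemma}

\begin{proof}
Pass to the unit disc by $z=i\frac{1+w}{1-w}$ and write $h=\log f=\sum_{j\geq0}c_jw^j$, with $0<\Im h<\pi$. Parseval's identity for $\Im h$ on the circles $|w|=r<1$ gives $\sum_{j\geq1}|c_j|^2\leq2\pi^2$. Thus $h$ lies in the Hardy space $H^2$, and so has finite non-tangential limits a.e.

The functions $h_k=\log f_k$ obey the same bound, and each of their Taylor coefficients converges to that of $h$. Hence $h_k\to h$ weakly in $L^2$ of the circle $w=e^{i\theta}$. Integrate against the bounded function $1_A\,|dE/d\theta|$ and take real parts.
\end{proof}

For $W\in\mathbb R^N$, let $H_W$ be the $N\times N$ matrix $\Delta+W$ on $[1,N]$. Given a bounded set $A\subset\mathbb R$ of measure $|A|>0$, define
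$$
P_W(E)=\det(E-H_W),\qquad F(W)=\int_A\log|P_W(E)|\,dE.\eqno{(2.2)}
$$

\begin{lemma}\label{L3}
$F(W)\geq-2|A|\log\big(N(1+4/|A|)\big)$ for all $W\in\mathbb R^N$.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_N$ be the eigenvalues of $H_W$. By Cramer's rule, $1/P_W(E)$ is the $(1,N)$ entry of $(E-H_W)^{-1}$, so $|P_W(E)|^{-1}\leq\max_j|E-E_j|^{-1}$. Therefore
$$
\int_A|P_W(E)|^{-1/2}dE\leq\sum_{j=1}^N\int_A|E-E_j|^{-1/2}dE\leq N(|A|+4).
$$
Divide by $|A|$ and apply Jensen's inequality.
\end{proof}

\bigskip

\noindent
{\bf (3).} Let $\psi(E)$ solve $(\Delta+V)\psi=E\psi$ with $\psi_0=0$, $\psi_1=1$. Every solution vanishing at $0$ is a multiple of this one, so (1.1) fails exactly on the Borel set
$$
Z=\Big\{E\in\mathbb R:\ \lim_{n\to\infty}\frac1n\log^+|\psi_n(E)|=0\Big\}.
$$
For bounded $\omega\in\mathbb R^{\mathbb Z}$, let $H_\omega=\Delta+\omega$ on $\ell^2(\mathbb Z)$. We use the Herglotz functions
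$$
G_\omega(z)=(H_\omega-z)^{-1}(0,0),\qquad G_{W,n}(z)=(H_W-z)^{-1}(n,n).
$$

\begin{proposition}\label{P1}
If $\omega$ is frequent, then $\Re G_\omega(E)=0$ for a.e.\ $E\in Z$.
\end{proposition}

\begin{proof}
Suppose not. Wherever $\Re G_\omega(E)\neq0$, some rational $t\neq0$ satisfies $|1+tG_\omega(E)|<1$. So we can fix $t\neq0$, a bounded set $A\subset Z$ of positive measure, and $c>0$, such that
$$
\int_A\log|1+tG_\omega(E)|\,dE<-c.\eqno{(3.1)}
$$
Use this $A$ in (2.2) and put $K=\sup|V_n|+|t|$. Adding $t$ to $W_n$ multiplies $P_W$ by $1+tG_{W,n}$, again by Cramer's rule. Thus
$$
F(W+te_n)-F(W)=\int_A\log|1+tG_{W,n}(E)|\,dE.\eqno{(3.2)}
$$

We claim that there is $k$ such that, for all $N$, all $W\in[-K,K]^N$ and all $k<n\leq N-k$,
$$
W_{n+j}=\omega_j \text{ for } |j|\leq k\quad\Longrightarrow\quad F(W+te_n)\leq F(W)-c.\eqno{(3.3)}
$$
Otherwise, choose a counterexample $(N,W,n)$ for each $k$ and let $g_k=G_{W,n}$. The functions $g_k$ and $G_\omega$ are the Stieltjes transforms of spectral measures, which are probability measures on $[-K-2,K+2]$. Their moments $H_W^s(n,n)$ and $H_\omega^s(0,0)$ agree for $s\leq k$, since these involve only sites within distance $s$ of $n$ and of $0$. By the Weierstrass approximation theorem the measures converge weakly, so $g_k\to G_\omega$ locally uniformly on $\mathbb C_+$. Lemma \ref{L2}, applied to $g_k+1/t$, shows that the integrals (3.2) converge to the integral (3.1). But each of them exceeds $-c$. This proves the claim.

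Fix this $k$. As $S_k$ has positive upper density, there is $\eta>0$ such that, for infinitely many $N$, the set $S_k\cap[1,N-k]$ contains at least $\eta N$ points with mutual distances greater than $k$. Starting from $V^{(N)}=(V_1,\dots,V_N)$, add $t$ at these points one at a time, and call the result $W$. A change at one point does not affect the window $[n-k,n+k]$ of another, so (3.3) applies at every step. By Lemma \ref{L3}, for these $N$,
$$
F(V^{(N)})\geq c\eta N+F(W)\geq c\eta N-O(\log N).\eqno{(3.4)}
$$

On the other hand, $P_{V^{(N)}}(E)=\psi_{N+1}(E)$, since both sides obey the same recursion with the same initial values. So $\frac1N\log^+|P_{V^{(N)}}(E)|$ tends to $0$ on $A$, and it is at most $\log(|E|+K+2)$. Bounded convergence gives $F(V^{(N)})\leq o(N)$, contradicting (3.4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $V=\lambda\mu$. By Lemma \ref{L1}, $\omega=ve_0$ is frequent for some real $v\neq0$. For $z\in\mathbb C_+$ write $z=\zeta+\zeta^{-1}$ with $|\zeta|<1$. The sequence $u_n=\zeta^{|n|}$ satisfies $(H_\omega-z)u=(v+\zeta-\zeta^{-1})e_0$. Hence $1/G_\omega(z)=v+\zeta-\zeta^{-1}$, and
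$$
\Big(\frac1{G_\omega(z)}-v\Big)^2=z^2-4.\eqno{(3.5)}
$$
For a.e.\ $E\in Z$, Proposition \ref{P1} and Lemma \ref{L2} give $1/G_\omega(E)=iy$ with $y$ real and non-zero. Then $(iy-v)^2$ is not real, whereas by (3.5) it equals $E^2-4$. Therefore $|Z|=0$.
\end{proof}

\bigskip

\noindent
{\bf (4).} Proposition \ref{P1} also yields Theorem 2 of \cite{B1}. In place of the explicit formula (3.5) we use two known arguments, both written out below: the passage between two definitions of reflectionless (cf.\ \cite{JLP}), and Kotani's argument for finitely many values \cite{K2}.

\begin{theorem}\label{T2}
Let $V$ take its values in a finite set $\mathcal A\subset\mathbb R$. For a sequence $\omega$, let $d_r(\omega)$ be the upper density of $\{n:\ V_{n+j}=\omega_j \text{ for } 0\leq j\leq r\}$. Assume that
$$
\lim_{r\to\infty}d_r(\omega)=0\eqno{(4.1)}
$$
for every periodic $(\omega_j)_{j\geq0}$ that is a pointwise limit of shifts of $V$. Then Theorem \ref{T1} holds with $\Delta+V$ in place of $H$.
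\end{theorem}

\begin{proof}
Suppose $|Z|>0$. The set $X\subset\mathcal A^{\mathbb Z}$ of frequent sequences is compact and invariant under the shift $T$. We first show that, for $\omega\in X$, the past $(\omega_n)_{n\leq0}$ determines $\omega_1$.

For $z\in\mathbb C_+$, let $u^\pm$ be the solution of $H_\omega u=zu$ that is square summable at $\pm\infty$ and has $u_0^\pm=1$. Put $m_\pm=u_1^\pm$, so that $u_{-1}^\pm=z-\omega_0-m_\pm$. With $H_\omega^\pm$ the restriction of $H_\omega$ to $\pm\mathbb Z_+$, the usual resolvent formulas read
$$
m_+=-(H_\omega^+-z)^{-1}(1,1),\qquad m_-=z-\omega_0+(H_\omega^--z)^{-1}(-1,-1),\eqno{(4.2)}
$$
$$
G_{T^n\omega}=\frac{u_n^+u_n^-}{m_+-m_-}.\eqno{(4.3)}
$$
In particular $-m_+$, $m_-$ and $m_--m_+$ are Herglotz functions. Apply Proposition \ref{P1} to $T^n\omega$ for $n=0,1,-1$. By (4.3), for a.e.\ $E\in Z$,
$$
m_+-m_-\in i\mathbb R,\qquad m_+m_-\in\mathbb R,\qquad (E-\omega_0-m_+)(E-\omega_0-m_-)\in\mathbb R.
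$$
For $E\neq\omega_0$ the last two conditions give $m_++m_-\in\mathbb R$, and the first then gives $m_+=\overline{m_-}$.

By (4.2), the past of $\omega$ therefore determines $m_+$ a.e.\ on $Z$. A bounded analytic function on $\mathbb C_+$, such as $1/(m_+-i)$, is determined by its boundary values on a set of positive measure. So the past determines $m_+(z)=z^{-1}+\omega_1z^{-2}+O(z^{-3})$, and with it $\omega_1$.

Since $X$ is compact and $\mathcal A$ is finite, there is $\ell$ such that $\omega_{1-\ell},\dots,\omega_0$ already determine $\omega_1$ on $X$. By shift invariance, any $\ell$ consecutive entries determine all later ones. The elements of $X$ thus have at most $(\#\mathcal A)^\ell$ different restrictions to any half line $[a,\infty)$. Hence $X$ is finite, and its elements are periodic.

Finally, a word that occurs in $V$ with positive upper density can be extended by one letter on each side so as to keep this property, because $\mathcal A$ is finite. Repeating this, we see that the word occurs in an element of $X$. So for each $r$ and all $n$ outside a set of density zero, $(V_n,\dots,V_{n+r})=(\omega_0,\dots,\omega_r)$ for some $\omega\in X$. Thus $\sum_{\omega\in X}d_r(\omega)\geq1$ for all $r$. The sum is finite and each term tends to $0$ by (4.1), a contradiction.
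\end{proof}

\end{document}
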